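\documentclass[10pt,twocolumn,twoside]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^\top}
\newcommand{\inv}{^{-1}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{assum}{Assumption}

\begin{document}

\title{On the Number of Nodes Needed to Control a Complex Network with Low Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steering a large network from a few nodes usually takes an exponentially large energy, but some strongly directed networks escape this limitation. We give a criterion that separates the two behaviors. It applies to every discrete-time network with spectral radius at most one, whatever its signs, sparsity or symmetry. Let $N$ be the trace of the inverse of the controllability Gramian obtained by controlling all $n$ nodes. With $m$ control nodes, the energy is at least $(m/n)(e^{N/2m}-1)$. Conversely, once $m$ exceeds a constant multiple of $N$, evaluated on a slightly damped copy of the network, one can find $m$ nodes for which the average energy is bounded and the worst-case energy is $O(n/m)$. For all values of a scalar gain outside a set of small measure the damping can be dropped, and $N$ is the number of control nodes needed for polynomial energy, up to logarithmic factors. The method also gives a placement algorithm that, at these gains, meets a prescribed worst-case energy within a factor $1+o(1)$ using nearly the fewest possible nodes. The results are applied to random walks and to grids with a drift.
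\end{abstract}

\section{Introduction}

A basic question about a dynamical network is how many of its nodes have to be driven in order to steer all of them. The rank condition for controllability gives a first answer, which for generic weights depends only on the graph \cite{Liu}. This answer ignores the size of the inputs, and the energy needed with a minimal set of control nodes can be enormous \cite{Yan12,Yan15}. The question of practical interest is therefore which networks can be controlled from few nodes \emph{with low energy}, and from which nodes.

Most known results are negative. A network is difficult to control from few nodes if it has many stable eigenvalues and well-conditioned eigenvectors \cite{PZB}, if its eigenvalues are clustered and its eigenvectors are well conditioned \cite{Ols16}, or if it has a small diameter and meets some spectral conditions \cite{Bianchin}. For a single input, exponential growth rates of the energy are computed in \cite{BZ}. On the positive side, certain asymmetric lines and rings can be controlled from one node with bounded energy \cite{PZ,Bianchin}. This contrast led Pasqualetti and Zampieri \cite{PZ} to propose an informal division of networks into isotropic ones, which are difficult, and anisotropic ones, which are easier. Surveys can be found in \cite{BPZ,Ballotta}.

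Bof, Baggio and Zampieri \cite{BBZ} made one half of this picture precise. They proved that a non-negative, irreducible and marginally stable network is difficult to control if it has a spectral gap and its nodes have comparable eigenvector centralities. They asked whether a converse holds, and whether centrality can guide the choice of the control nodes. To our knowledge, no condition that is both necessary and sufficient has been available, even up to logarithmic factors.

The choice of the nodes has its own literature. Minimizing their number is NP-hard already without an energy constraint \cite{Ols14}. Greedy methods come with guarantees for the determinant of the Gramian \cite{Summers,Tzoumas}. Its smallest eigenvalue, which governs the worst-case energy, is not submodular, and the greedy guarantees for it depend on the conditioning of the single-node Gramians \cite{SK}. Convex relaxations \cite{SS,Sato} and centrality rankings \cite{LA} have also been proposed. The result closest to ours is due to Siami, Olshevsky and Jadbabaie \cite{Siami}, who use spectral sparsification to approximate the full Gramian with few inputs per time step. Their control set changes with time, and over the horizon it may include every node. Here the control set is fixed.

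We show that one number, which we call the control dimension $N(A)$ and which is obtained from one Lyapunov equation, answers the question in both directions.
\begin{enumerate}
\item The energy is exponential in $N(A)/m$ for every choice of $m$ nodes. On the other hand, for any $\gamma<1$, a number $m$ of nodes of order $N(\gamma A)/(1-\gamma)$ gives worst-case energy $O(n/m)$ (Theorem~\ref{thm:main}).
\item For every $A$ and most gains $g$, the number of nodes needed to control $gA$ with polynomial energy equals $N(gA)$ up to logarithmic factors (Theorem~\ref{thm:gain}). Every sequence of networks has a critical gain at which the energy changes from exponential to linear in $n/m$ (Corollary~\ref{cor:dich}).
\item The semidefinite relaxation of the placement problem can be rounded with almost no loss of energy (Theorem~\ref{thm:place}). For a bounded energy budget, this determines the number of nodes up to a constant factor and a small damping.
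\end{enumerate}
The main idea is that a small damping leaves some slack in the Lyapunov equation. This slack turns the selection of nodes, each of which contributes a Gramian of high rank, into a static selection of rank-one matrices. The size of the static problem turns out to be the same quantity that appears in the lower bound.

{\em \bfseries Paper structure.} Section~\ref{sec:prel} defines the control dimension and states the tools. Section~\ref{sec:main} proves the criterion. Section~\ref{sec:place} treats the placement problem and the relation with centrality. Examples, including some that show the limits of the results, are in Section~\ref{sec:ex}, and open problems are in Section~\ref{sec:concl}. The technical proofs are collected in the appendices.

{\em \bfseries Notation.} The node set is $\V=\{1,\dots,n\}$, and $A_{ij}$ is the weight of the edge from $j$ to $i$. We write $e_i$ for the canonical vectors, $\ones$ for the all-ones vector, and $P_\K:=\sum_{i\in\K}e_ie_i\T$ for $\K\subseteq\V$. The symbols $\rho(A)$, $\|A\|_2$ and $\|A\|_F$ denote the spectral radius, the spectral norm and the Frobenius norm. A matrix is stable if $\rho(A)<1$. For symmetric matrices, $P\succeq Q$ ($P\succ Q$) means that $P-Q$ is positive semidefinite (definite). Logarithms are natural unless a base is shown.

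\section{Preliminary facts}\label{sec:prel}

The network matrix $A\in\R^{n\times n}$ is subject to a single standing hypothesis.

\begin{assum}\label{as:1}
$\rho(A)\le 1$.
\end{assum}

This covers all stable and all marginally stable matrices. For a symmetric matrix $Q$ and an integer $T\ge1$, let
\[
\W_T(A,Q):=\sum_{t=0}^{T-1}A^tQ(A\T)^t .
\]
If $A$ is stable, the limit $\W(A,Q)$ as $T\to\infty$ is the unique solution of the Lyapunov equation $W=Q+AWA\T$. Both maps are linear and order preserving in $Q$. If $Q\succeq0$, then $\W_T(gA,Q)$ is non-decreasing in $T$ and in the gain $g>0$.

\begin{defn}[Control dimension]
The residual cost of node $i$ and the control dimension of $A$ are
\[
\tau_i(A):=\inf_{T}\,e_i\T\W_T(A,I)\inv e_i,\qquad N(A):=\sum_{i=1}^n\tau_i(A).
\]
\end{defn}

Thus $\tau_i(A)\in[0,1]$ is the energy needed to reach the state $e_i$ when every node is controlled. It is small when the dynamics can do most of the work. For stable $A$ we have $N(A)=\tr\W(A,I)\inv$. The function $g\mapsto N(gA)$ is non-increasing. Exchanging the infima over $T$ and $g$ shows that $N(gA)\to N(A)$ as $g\uparrow1$.

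The first lemma compares an input of low rank with an arbitrary one. It is proved in Appendix~\ref{app:proofs}, using the classical orthogonal completion of an input-normal realization.

\begin{lem}\label{lem:log}
Let $A$ be stable and let $Q,S\succeq0$, with $\rank Q\le m$. Put $W=\W(A,Q)$ and $Y=\W(A,S)$. If $W\succ0$, then
\[
\tr\big(S(W+Y)\inv\big)\le m\log\Big(1+\frac{\tr(SW\inv)}{m}\Big).
\]
\end{lem}

The second lemma solves a static selection problem.

\begin{lem}\label{lem:sel}
Let $R\succ0$ and let $S$ be diagonal, with $0\preceq S\preceq I$. There is a set $\K\subseteq\V$ such that $P_\K+R\succeq S$ and
\[
|\K|\le\big\lceil 2\tr S+2\tr(SR\inv)\big\rceil .
\]
It can be found with $O(n^3)$ arithmetic operations per selected node.
\end{lem}

The proof, also in Appendix~\ref{app:proofs}, uses the barrier method of Batson, Spielman and Srivastava \cite{BSS}. The lemma is a variant of known results on one-sided spectral rounding \cite{AllenZhu,LauZhou} and on sparsification in terms of an effective dimension \cite{CNW}. We prove it because we need unit weights together with a bound that does not involve $n$.

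The following observation links the static problem to the dynamics.

\begin{prop}\label{prop:cert}
Let $A$ satisfy Assumption~\ref{as:1}, and let $0<\gamma<1$, $S\succeq0$ and $Y=\W(\gamma A,S)$. If
\begin{equation}\label{eq:cert}
P_\K+(1-\gamma)Y\succeq S,
\end{equation}
then $\W(\sqrt\gamma A,P_\K)\succeq\gamma Y$.
\end{prop}

\begin{IEEEproof}
Put $Z=\gamma Y$. Since $\gamma^2AYA\T=Y-S$,
\[
Z-\gamma AZA\T=S-(1-\gamma)Y\preceq P_\K .
\]
The matrix $\sqrt\gamma A$ is stable, and therefore
\[
Z=\W(\sqrt\gamma A,\,Z-\gamma AZA\T)\preceq\W(\sqrt\gamma A,P_\K).
\]
\end{IEEEproof}

\section{The main result}\label{sec:main}

Given a set $\K\subseteq\V$ of control nodes, let $B_\K$ be the matrix with columns $e_i$, $i\in\K$. The controlled network is
\[
x(t+1)=Ax(t)+B_\K u(t),\qquad x(0)=0,
\]
and its controllability Gramian is $\W_{\K,T}:=\W_T(A,P_\K)$. When the Gramian is invertible, the least energy $\sum_t\|u(t)\|^2$ with which $x(T)=x_f$ can be reached is $x_f\T\W_{\K,T}\inv x_f$ \cite{Kailath}. Over unit targets, this energy has maximum $1/\lambda_{\min}(\W_{\K,T})$ and mean $\frac1n\tr\W_{\K,T}\inv$. For an integer $1\le m\le n$, define
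\begin{align*}
\Lambda(A,m)&:=\sup_{|\K|\le m,\ T}\lambda_{\min}(\W_{\K,T}),\\
\bar E(A,m)&:=\inf_{|\K|\le m,\ T}\tfrac1n\tr\W_{\K,T}\inv ,
\end{align*}
where the trace is $+\infty$ for a singular Gramian. The first quantity is the controllability degree studied in \cite{BBZ}.

\begin{thm}\label{thm:main}
Let $A$ satisfy Assumption~\ref{as:1} and let $1\le m\le n$.

(a) For every such $m$,
\begin{equation}\label{eq:lower}
\frac1{\Lambda(A,m)}\ge\bar E(A,m)\ge\frac mn\Big(e^{N(A)/(2m)}-1\Big).
\end{equation}

(b) If $0<\gamma<1$ and $m\ge 4N(\gamma A)/(1-\gamma)$, there is a set $\K$ of at most $m$ nodes such that
\begin{equation}\label{eq:upper}
\W(\sqrt\gamma A,P_\K)\succeq\frac{\gamma m}{4n}\,\W(\gamma A,I).
\end{equation}
In particular,
\[
\Lambda(A,m)\ge\frac{\gamma m}{4n},\qquad \bar E(A,m)\le\frac{4N(\gamma A)}{\gamma m}\le\frac{1-\gamma}{\gamma}.
\]
The set is found by solving one Lyapunov equation and performing $O(mn^3)$ arithmetic operations.
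\end{thm}

\begin{IEEEproof}
(a) The first inequality holds because a mean is at most a maximum. For the second, fix $\K$ with $|\K|\le m$ and $T$ such that $\W_{\K,T}\succ0$. For $0<g<1$, let $W=\W(gA,P_\K)$ and $Y=\W(gA,I)$. Then
\[
g^{2T}\W_{\K,T}\preceq W\preceq Y .
\]
Lemma~\ref{lem:log}, applied to $gA$ with $Q=P_\K$ and $S=I$, gives
\begin{align*}
N(A)\le\tr Y\inv&\le2\tr(W+Y)\inv\\
&\le2m\log\Big(1+\frac{\tr\W_{\K,T}\inv}{g^{2T}m}\Big).
\end{align*}
Letting $g\uparrow1$ and solving for the trace proves \eqref{eq:lower}.

(b) Take $S=\frac{m}{4n}I$, $Y=\W(\gamma A,S)$ and $R=(1-\gamma)Y$. Then
\[
2\tr S=\frac m2,\qquad 2\tr(SR\inv)=\frac{2N(\gamma A)}{1-\gamma}\le\frac m2 .
\]
Lemma~\ref{lem:sel} provides a set of at most $m$ nodes that satisfies \eqref{eq:cert}, and Proposition~\ref{prop:cert} gives \eqref{eq:upper}. Finally, $\W_{\K,T}\succeq\W_T(\sqrt\gamma A,P_\K)$, and the latter matrix converges to the left-hand side of \eqref{eq:upper}. Since $\W(\gamma A,I)\succeq I$ and $\tr\W(\gamma A,I)\inv=N(\gamma A)$, the bounds on $\Lambda$ and $\bar E$ follow.
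\end{IEEEproof}

\begin{rem}
If $\K$ is a uniformly random set of $m$ nodes, the expected Gramian is $m/n$ times the Gramian under full control. Inequality \eqref{eq:upper} says that a single fixed set attains a constant fraction of this share, for the damped network, in all directions at once. Assumption~\ref{as:1} is essential here: for $A=2I$ and $\gamma>1/2$ we have $N(\gamma A)=0$, but every node must be controlled.
\end{rem}

\begin{rem}
If $\|A^t\|_2\le M$ for all $t$, the terms with $t\ge T$ of the left-hand side of \eqref{eq:upper} have total norm at most $M^2\gamma^T/(1-\gamma)$. Hence $\lambda_{\min}(\W_{\K,T})\ge\gamma m/(8n)$ as soon as
\[
T\ge\frac1{1-\gamma}\log\frac{8M^2n}{\gamma(1-\gamma)m}.
\]
\end{rem}

\begin{rem}
The proof of (a) uses only $\rank P_\K\le m$ and $P_\K\preceq I$. The bound therefore holds for every input matrix $B$ with $m$ columns and $\|B\|_2\le1$. Moreover, $N(UAU\T)=N(A)$ for every orthogonal $U$. So the number of control \emph{nodes} is governed by a quantity that does not depend on which orthonormal basis is regarded as the set of nodes.
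\end{rem}

The two halves of Theorem~\ref{thm:main} involve $N(A)$ and $N(\gamma A)$, which can be very different. The next lemma, proved in Appendix~\ref{app:proofs}, shows that this is rare along the ray $\{gA\}$.

\begin{lem}\label{lem:gain}
Let $n\ge2$, $0<\delta\le1$ and
\begin{equation}\label{eq:gamma}
\gamma=\exp(-\delta/\log_2n).
\end{equation}
Then $\gamma\ge1/e$ and $1-\gamma\ge\delta/(2\log_2n)$. If $f:(0,1]\to[1,n]$ is non-increasing, then $f(\gamma g)\le2f(g)$ for all $g\in(0,1]$ outside a set of Lebesgue measure at most $\delta$.
\end{lem}

For $0<\eta\le1$, let
\[
m^*(A,\eta):=\min\{m:\Lambda(A,m)\ge\eta\}
\]
be the least number of nodes that achieves worst-case energy $1/\eta$. It lies between $1$ and $n$, because $\W_{\V,1}=I$.

\begin{thm}\label{thm:gain}
Let $A$ satisfy Assumption~\ref{as:1}, with $n\ge2$, and let $0<\delta\le1$. For all $g\in(0,1]$ outside a set of measure at most $\delta$, and for all $0<\eta\le1/n$,
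\[
\frac{N(gA)}{2\log(1+n/\eta)}\le m^*(gA,\eta)\le m_0,
\]
where
\[
m_0:=\Big\lceil\frac{16\log_2n}{\delta}\max\{1,N(gA)\}\Big\rceil .
\]
The lower bound holds for every $g\in(0,1]$.
\end{thm}

\begin{IEEEproof}
With $m=m^*(gA,\eta)$, inequality \eqref{eq:lower} gives $N(gA)\le2m\log(1+n/(m\eta))$, which implies the lower bound. For the upper bound we may assume $m_0\le n$. Apply Lemma~\ref{lem:gain} to $f(g)=\max\{1,N(gA)\}$. Outside the exceptional set, $4N(\gamma gA)/(1-\gamma)\le m_0$. Since $m_0\ge16$, Theorem~\ref{thm:main}(b) yields $\Lambda(gA,m_0)\ge m_0/(4en)\ge1/n$.
\end{IEEEproof}

We now turn to sequences of networks $A_n\in\R^{n\times n}$, each satisfying Assumption~\ref{as:1}. Define the critical gain
\[
g_c:=\inf\{g\in(0,1]:N(gA_n)/n\to0\},
\]
with $g_c=1$ if the set is empty.

\begin{cor}\label{cor:dich}
If $g_c<g\le1$, then for every $a\in(0,1]$
\[
\liminf_{n\to\infty}\Lambda(gA_n,\lfloor an\rfloor)\ge\frac a4 .
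\]
If $0<g<g_c$, there is $c>0$ such that for every $a\in(0,1]$
\[
\liminf_{n\to\infty}\Lambda(gA_n,\lfloor an\rfloor)\le\frac1{a(e^{c/a}-1)} .
\]
\end{cor}

\begin{IEEEproof}
If $g>g_c$, then $N(\gamma gA_n)/n\to0$ for every $\gamma<1$ close enough to $1$. Apply Theorem~\ref{thm:main}(b) and then let $\gamma\uparrow1$. If $g<g_c$, apply \eqref{eq:lower} with $2c=\limsup_nN(gA_n)/n>0$.
\end{IEEEproof}

Away from one value of the gain there is thus no intermediate regime: the cost of using a fraction $a$ of the nodes is either at most linear or at least exponential in $1/a$. The condition $g_c<1$ gives a precise meaning to the anisotropy discussed in \cite{PZ,BBZ}.

\section{Placement of the control nodes and centrality}\label{sec:place}

The energy $O(n/m)$ of Theorem~\ref{thm:main}(b) cannot be improved in general (Example~\ref{ex:sharp}). To decide when the worst-case energy can be kept \emph{bounded}, and to meet any prescribed budget, we use the relaxation
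\begin{equation}\label{eq:sdp}
\begin{split}
\nu:=\min\{\tr S:\ &S\text{ diagonal},\ 0\preceq S\preceq I,\\
&\W(\gamma A,S)\succeq\eta I\}.
\end{split}
\end{equation}
This is a semidefinite program in $n$ scalar variables. Taking $S=P_\K$ shows that $0<\nu\le m^*(\gamma A,\eta)$. The placement procedure has three steps.
\begin{enumerate}
\item Find a minimizer of \eqref{eq:sdp}.
\item Raise to $\nu/n$ each of its diagonal entries that is smaller than $\nu/n$. Call the result $S$, and let $Y=\W(\gamma A,S)$.
\item Return the set $\K$ given by Lemma~\ref{lem:sel} for $R=(1-\gamma)Y$.
\end{enumerate}

\begin{thm}\label{thm:place}
Let $A$ satisfy Assumption~\ref{as:1}, and let $0<\gamma<1$, $0<\eta\le1$ and $m=m^*(\gamma A,\eta)$. The procedure returns a set $\K$ with $\sup_T\lambda_{\min}(\W_{\K,T})\ge\gamma\eta$ and
\begin{equation}\label{eq:place}
|\K|\le\frac{9m}{1-\gamma}\min\Big\{\frac1\eta,\ \log\Big(1+\frac{2n}{m\eta}\Big)\Big\}.
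\end{equation}
Moreover,
\begin{equation}\label{eq:sandwich}
\nu\le m^*(\gamma A,\eta),\qquad m^*(A,\gamma\eta)\le\Big\lceil\frac{8\nu}{(1-\gamma)\eta}\Big\rceil .
\end{equation}
\end{thm}

\begin{IEEEproof}
We have $\frac\nu nI\preceq S\preceq I$, $\tr S\le2\nu$ and $Y\succeq\eta I$. By Lemma~\ref{lem:sel} and Proposition~\ref{prop:cert}, $\W(\sqrt\gamma A,P_\K)\succeq\gamma\eta I$, which gives the bound on $\lambda_{\min}$, and
\begin{equation}\label{eq:size}
|\K|\le\Big\lceil4\nu+\frac{2\tr(SY\inv)}{1-\gamma}\Big\rceil .
\end{equation}
The estimate $\tr(SY\inv)\le2\nu/\eta$ now proves \eqref{eq:sandwich}.

For a second estimate, let $\K^*$ be a set of $m$ nodes with $\W(\gamma A,P_{\K^*})\succeq\eta I$. Put $Q=\frac\nu nP_{\K^*}$ and $W=\W(\gamma A,Q)$. Since $Q\preceq S$,
\[
\frac{\nu\eta}{n}I\preceq W\preceq Y,
\]
so $\tr(SW\inv)\le2n/\eta$. Lemma~\ref{lem:log} gives
\[
\tr(SY\inv)\le2\tr\big(S(W+Y)\inv\big)\le2m\log\Big(1+\frac{2n}{m\eta}\Big).
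\]
Let $L\ge1$ denote the minimum in \eqref{eq:place}. As $\nu\le m$, the two estimates show that $\tr(SY\inv)\le2mL$. By \eqref{eq:size},
\[
|\K|\le4m+\frac{4mL}{1-\gamma}+1\le\frac{9mL}{1-\gamma}.
\]
\end{IEEEproof}

For fixed $\gamma$ and $\eta$, the factor in \eqref{eq:place} is independent of $n$. Hence \eqref{eq:sandwich} characterizes control with bounded worst-case energy, at every scale of $m$, up to the damping and a constant factor. As before, the damping disappears for most gains.

\begin{cor}\label{cor:place}
Let $A$ satisfy Assumption~\ref{as:1}, with $n\ge2$, let $\delta,\eta\in(0,1]$, and define $\gamma$ by \eqref{eq:gamma}. For all $g\in(0,1]$ outside a set of measure at most $\delta$, the procedure applied to $gA$ returns a set $\K$ with
\[
\sup_T\lambda_{\min}\big(\W_T(gA,P_\K)\big)\ge\Big(1-\frac\delta{\log_2n}\Big)\eta
\]
and
\[
\frac{|\K|}{m^*(gA,\eta)}\le\frac{36\log_2n}{\delta}\min\Big\{\frac1\eta,\ \log\Big(1+\frac{2n}\eta\Big)\Big\}.
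\]
\end{cor}

\begin{IEEEproof}
Combine Theorem~\ref{thm:place} with Lemma~\ref{lem:gain}, applied to the non-increasing function $f(g)=m^*(gA,\eta)$.
\end{IEEEproof}

If the energy $O(n/m)$ is acceptable, no optimization is needed, because the residual costs already tell us where to act. In the next statement they play the role that ridge leverage scores play in regression \cite{Alaoui}. The two propositions below are proved in Appendix~\ref{app:proofs}.

\begin{prop}\label{prop:sample}
Let $A$ satisfy Assumption~\ref{as:1}, and let $n\ge2$, $0<\gamma<1$ and $0<a\le1$. Put each node $i$ in $\K$ independently, with probability
\[
p_i=\min\Big\{1,\ a+\frac{16\log n}{1-\gamma}\,\tau_i(\gamma A)\Big\}.
\]
With probability at least $1-1/n$,
\[
\W(\sqrt\gamma A,P_\K)\succeq\frac{\gamma a}2\,\W(\gamma A,I).
\]
\end{prop}

\begin{prop}\label{prop:est}
Let $A$ satisfy Assumption~\ref{as:1}.
\begin{enumerate}
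\item[(i)] $N(A)\ge n-\|A\|_F^2$.
\item[(ii)] If at most $k$ singular values of $A$ are smaller than some $s>1$, then $N(A)\le k/(1-s^{-2})$.
\item[(iii)] If $D\succ0$ is diagonal and $ADA\T\preceq\beta^2D$ with $0\le\beta<1$, then $\tau_i(A)\ge(1-\beta^2)\min_jD_{jj}/D_{ii}$.
\end{enumerate}
\end{prop}

\begin{rem}
Let $A$ be non-negative and irreducible, with positive right and left leading eigenvectors $v$ and $w$. By \cite[Lemma~1]{BBZ}, the matrix $D=\diag(v_i/w_i)$ satisfies $ADA\T\preceq\rho(A)^2D$. If $A$ is column-stochastic, then $w=\ones$, and (iii) gives
\[
\tau_i(\gamma A)\ge(1-\gamma^2)\,\frac{\min_jv_j}{v_i}.
\]
So the least central nodes always carry a substantial residual cost. This is consistent with the simulations in \cite{BBZ}, where these nodes were unexpectedly the best ones to control, although it does not prove that they are optimal.
\end{rem}

\section{Examples}\label{sec:ex}

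We consider a difficult class of networks, an easy one, and some extreme cases. The calculations for the last two examples are in Appendix~\ref{app:ex}.

\begin{exmp}[Random walks on arbitrary graphs]
Let $A$ be column- or row-stochastic, with no entry larger than $1-\kappa$, where $\kappa>0$. Then $\|A\|_F^2\le(1-\kappa)n$, so $N(A)\ge\kappa n$ by Proposition~\ref{prop:est}(i). Theorem~\ref{thm:main} gives
\[
\Lambda(A,m)\le\frac{n/m}{e^{\kappa n/(2m)}-1}.
\]
With $\kappa$ fixed, these networks are difficult to control whenever $m=o(n)$. The class contains all the lazy walks of \cite{BBZ}, where difficulty was proved for $m=o(n/\log n)$ on Barab\'asi--Albert graphs and for $m=o(n^{1/3}/\log n)$ on the cube. It also contains biased walks on a path, whose centralities differ by an exponential factor. Heterogeneous centralities therefore do not make a network easy to control.
\end{exmp}

\begin{exmp}[Disordered grid with a drift]\label{ex:grid}
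Consider the grid $\{1,\dots,\ell\}^d$, with $n=\ell^d$, and let $k=\ell^{d-1}$. Give arbitrary weights in $[2,3]$ to the edges that increase the first coordinate, in $(0,1/48]$ to those that decrease it, and in $(0,1/(8d)]$ to all the others. The matrix $A$ is non-negative, irreducible and stable, and
\begin{equation}\label{eq:grid}
\tfrac7{16}k\le N(A)\le N(\tfrac56A)\le\tfrac{25}9k .
\end{equation}
Hence any $m$ between $67k$ and $n$ gives worst-case energy $O(n/m)$, while $m=o(k/\log n)$ forces an energy that is superpolynomial in $n$. The threshold is at $m\approx n^{1-1/d}$. The same holds for $UAU\T$, for any orthogonal $U$, although this network is in general dense and has no visible boundary.

As $\ell\to\infty$, the critical gain satisfies $2/7\le g_c\le2/3$. All the networks $gA$ have the same graph and the same eigenvectors. No criterion based only on these data can separate easy networks from difficult ones.
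\end{exmp}

\begin{exmp}[Limits of the criterion]\label{ex:sharp}
Three features of the results cannot be removed.

\emph{The damping.} For $A=I$ we have $N(A)=0$, but all the nodes must be controlled. So Theorem~\ref{thm:main}(b) needs $\gamma<1$, and Theorem~\ref{thm:gain} needs an exceptional set.

\emph{The factor $m/n$.} Let $J$ be the shift, with $Je_j=e_{j+1}$ for $j<n$ and $Je_n=0$. Let $A=2UJU\T$, where $U$ is orthogonal and $Ue_1=\ones/\sqrt n$. Then $N(\frac34A)\le9/5$, but $\Lambda(A,m)\le m/n$ for every $m$.

\emph{The logarithm in the lower bound of Theorem~\ref{thm:gain}.} Take a directed path whose first $\lfloor\log_2n\rfloor$ weights are $1/2$ and whose other weights are $4$. For every $g\in[1/2,1]$ we have $N(gA)\ge\frac34\log_2n$, but $m^*(gA,n^{-4})=1$.
\end{exmp}

\section{Conclusions and future directions}\label{sec:concl}

The number of nodes needed to control a network with spectral radius at most one at low energy is given by its control dimension, up to logarithmic factors and a small change of gain. The nodes can be chosen efficiently, and the residual costs provide a ranking with a performance guarantee.

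The results leave three questions open. The first concerns the exceptional gains. They cannot be eliminated, since $A=I$ has one, but it would be useful to know classes of networks that have none. The second concerns values of $m$ well below the control dimension. There we prove that the energy is at least exponential in $N(A)/m$, and we give no upper bound. Any such bound must also account for algebraic obstructions, such as eigenvalues of high geometric multiplicity. The third is the continuous-time case. For a Hurwitz matrix, the trace of the inverse of the full Gramian is always $-2\tr A$, so it does not detect non-normality and a different invariant is needed.

\appendices

\section{Proofs of the auxiliary results}\label{app:proofs}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:log}]
Replace $A$ by $W^{-1/2}AW^{1/2}$, and each $M\in\{Q,S,W,Y\}$ by $W^{-1/2}MW^{-1/2}$. This preserves the Lyapunov equations and both traces in the statement, so we may assume $W=I$.

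Then $I-AA\T=Q$ is positive semidefinite of rank at most $m$. The matrix $I-A\T A$ has the same eigenvalues, so it equals $C\T C$ for some $C\in\R^{m\times n}$. The matrix $V=\left[\begin{smallmatrix}A\\C\end{smallmatrix}\right]$ satisfies $V\T V=I$. By Fischer's inequality \cite[Section~7.8]{HJ}, the determinant of a positive definite matrix is at most the product of the determinants of its two diagonal blocks. Therefore
\begin{align*}
\det(I+Y)&=\det(I_{n+m}+VYV\T)\\
&\le\det(I+AYA\T)\det(I_m+CYC\T).
\end{align*}
Now $AYA\T=Y-S$, and consequently
\[
\tr(CYC\T)=\tr Y-\tr(AYA\T)=\tr S .
\]
The inequality of arithmetic and geometric means gives
\[
\log\frac{\det(I+Y)}{\det(I+Y-S)}\le m\log\Big(1+\frac{\tr S}m\Big).
\]
The left-hand side equals $-\log\det(I-Z)$, where $Z=(I+Y)^{-1/2}S(I+Y)^{-1/2}$. As $0\preceq S\preceq Y$, the eigenvalues of $Z$ lie in $[0,1)$. Hence $-\log\det(I-Z)\ge\tr Z=\tr(S(I+Y)\inv)$.
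\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sel}]
We may assume that $S=\diag(s_1,\dots,s_n)\ne0$. Put
\begin{gather*}
\K_0=\{i:s_i>1/2\},\qquad\sigma=\sum_{i\notin\K_0}s_i,\\
d=\tr(SR\inv),\qquad q=\lceil2\sigma+2d\rceil .
\end{gather*}
For $\K\supseteq\K_0$ and $l\in[0,1]$, let $S_\K=\sum_{i\notin\K}s_ie_ie_i\T$ and
\begin{align*}
M(\K,l)&=R+\sum_{i\in\K}(1-s_i)e_ie_i\T-lS_\K,\\
\Phi(\K,l)&=\tr\big(S_\K M(\K,l)\inv\big).
\end{align*}
Call the pair $(\K,l)$ admissible if $M(\K,l)\succ0$ and $\Phi(\K,l)\le d$. The pair $(\K_0,0)$ is admissible, since $M(\K_0,0)\succeq R$ and $S_{\K_0}\preceq S$.

Suppose that $(\K,l)$ is admissible and $l':=l+1/q\le1$. We claim that $(\K',l')$ is admissible for a set $\K'$ obtained by adding at most one node to $\K$. If $S_\K=0$, take $\K'=\K$. Otherwise write $M=M(\K,l)$. Admissibility implies $S_\K\preceq dM$, and $d/q\le1/2$. Hence
\[
M':=M(\K,l')=M-S_\K/q\succeq M/2\succ0 .
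\]
Let $G=(M')\inv$ and $\theta=\tr(S_\K GS_\K G)$. Then $\tr(S_\K G)\le2d$. Moreover, $G-M\inv=GS_\K M\inv/q$ and $M\inv\preceq G$, so
\begin{equation}\label{eq:shift}
\tr(S_\K G)=\Phi(\K,l)+\frac{\tr(S_\K GS_\K M\inv)}q\le d+\frac\theta q .
\end{equation}
For $i\notin\K$ we have $s_i\le1/2$, and therefore
\begin{align*}
M(\K\cup\{i\},l')&=M'+(1-s_i+l's_i)e_ie_i\T\\
&\succeq M'+\tfrac12e_ie_i\T\succ0 .
\end{align*}
Since $S_{\K\cup\{i\}}\preceq S_\K$, the Sherman--Morrison formula yields
\begin{equation}\label{eq:gain}
\Phi(\K\cup\{i\},l')\le\tr(S_\K G)-\frac{(GS_\K G)_{ii}}{2+G_{ii}} .
\end{equation}
Now observe that
\begin{align*}
\sum_{i\notin\K}s_i(GS_\K G)_{ii}&=\theta,\\
\sum_{i\notin\K}s_i(2+G_{ii})&\le2\sigma+2d\le q .
\end{align*}
So the fraction in \eqref{eq:gain} is at least $\theta/q$ for some $i\notin\K$. By \eqref{eq:shift}, the pair $(\K\cup\{i\},l')$ is admissible, and the claim is proved.

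After $q$ steps we reach an admissible pair $(\K,1)$, for which $R+P_\K-S=M(\K,1)\succ0$. Since $|\K_0|\le2(\tr S-\sigma)$,
\[
|\K|\le|\K_0|+q\le\lceil2\tr S+2d\rceil .
\]
Each step that adds a node needs one inversion and a few matrix products.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:gain}]
Let $h=\delta/\log_2n\le1$. Then $\gamma=e^{-h}\ge1/e$ and $1-\gamma\ge h/2$. The function $F(u)=\log_2f(e^{-u})$ is non-decreasing on $[0,\infty)$, with values in $[0,\log_2n]$. For every $b>0$,
\[
\int_0^b\big(F(u+h)-F(u)\big)\,du=\int_b^{b+h}\!F-\int_0^h\!F\le\delta .
\]
The integrand is non-negative, so it exceeds $1$ on a set of measure at most $\delta$. The map $u\mapsto e^{-u}$ does not increase the measure of subsets of $[0,\infty)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:sample}]
We use the following form of the matrix Chernoff bound \cite{Tropp}. If $Z$ is a finite sum of independent positive semidefinite $n\times n$ random matrices, each of norm at most $b$, and $\mathbb{E}Z=I$, then $\lambda_{\min}(Z)\le1/2$ with probability at most $ne^{-1/(8b)}$.

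Let $X=\W(\gamma A,I)$, $R=(1-\gamma)X$ and $M=I+R$, and define
\[
Z=M^{-1/2}\Big(R+\sum_{i\in\K}p_i\inv e_ie_i\T\Big)M^{-1/2}.
\]
Then $\mathbb{E}Z=I$. If $p_i<1$, the term of node $i$ has norm at most
\[
\frac{(M\inv)_{ii}}{p_i}\le\frac{\tau_i(\gamma A)}{(1-\gamma)p_i}\le\frac1{16\log n}=:b .
\]
The other terms are deterministic and can be split into pieces of norm at most $b$. Hence $Z\succeq I/2$ with probability at least $1-1/n$. As $p_i\ge a$, on this event $R+a\inv P_\K\succeq(I+R)/2$, that is,
\[
P_\K+\tfrac a2(1-\gamma)X\succeq\tfrac a2I .
\]
This is \eqref{eq:cert} for $S=\frac a2I$, and Proposition~\ref{prop:cert} applies.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:est}]
(i) Replacing $A$ by $gA$ and letting $g\uparrow1$, we may assume that $A$ is stable. Let $x_1\ge\dots\ge x_n\ge1$ be the eigenvalues of $X=\W(A,I)$, and let $\sigma_1\ge\dots\ge\sigma_n$ be the singular values of $A$. Since $AXA\T=X-I$, the squared singular values of $AX^{1/2}$ are the numbers $x_j-1$. Horn's inequality for the singular values of a product \cite[Section~3.3]{HJT} gives $\prod_{j\le k}(x_j-1)\le\prod_{j\le k}\sigma_j^2x_j$. Thus
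\[
\prod_{j\le k}(1-1/x_j)\le\prod_{j\le k}\sigma_j^2,\qquad k=1,\dots,n .
\]
For non-negative, non-increasing sequences, such inequalities between partial products imply the corresponding inequality between the sums \cite[Section~3.3]{HJT}. Therefore $n-N(A)=\sum_j(1-1/x_j)\le\|A\|_F^2$.

(ii) Note that $k\ge1$, because $|\det A|\le1$. The inequality $\|A\T x\|\ge s\|x\|$ holds on a subspace $\mathcal{E}$ of codimension at most $k$. The vectors $x$ with $(A\T)^jx\in\mathcal{E}$ for all $0\le j<t$ form a subspace of codimension at most $kt$, on which $\|(A\T)^tx\|\ge s^t\|x\|$. For $t<n$ we have $\W_n(A,I)\succeq A^t(A\T)^t$. Hence the $j$-th smallest eigenvalue of $\W_n(A,I)$ is at least $s^{2t}$ whenever $j>kt$, and
\[
N(A)\le\tr\W_n(A,I)\inv\le k\sum_{t\ge0}s^{-2t}.
\]

(iii) Let $c=\min_jD_{jj}$. From $I\preceq D/c$ and $A^tD(A\T)^t\preceq\beta^{2t}D$ we obtain $\W_T(A,I)\preceq D/(c(1-\beta^2))$ for all $T$. Taking inverses proves the claim.
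\end{IEEEproof}

\section{Calculations for Examples~\ref{ex:grid} and~\ref{ex:sharp}}\label{app:ex}

In Example~\ref{ex:grid}, write $A=A_++A_-+A_0$, where the three terms collect the edges that increase, decrease and preserve the first coordinate. The matrices $A_\pm$ have at most one non-zero entry in each row and column. So $A_+$ has $n-k$ singular values in $[2,3]$, its other singular values vanish, and $\|A_-\|_2\le1/48$. The row and column sums of $A_0$ are at most $1/4$, so $\|A_0\|_2\le1/4$. It follows that $\|A\|_2<7/2$, and that at most $k$ singular values of $A$ are smaller than $3/2$.

Proposition~\ref{prop:est}(ii), applied to $\frac56A$ with $s=5/4$, gives the upper bound in \eqref{eq:grid}. The same argument gives $N(gA)=O(k)$ for each $g\in(2/3,1]$. For $g<2/7$, Proposition~\ref{prop:est}(i) gives $N(gA)\ge(1-49g^2/4)n$. Hence $2/7\le g_c\le2/3$.

Let $D$ be the diagonal matrix with entry $144^j$ at the nodes whose first coordinate is $j$. Then
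\[
D^{-1/2}AD^{1/2}=\tfrac1{12}A_++12A_-+A_0
\]
has norm at most $3/4$. Thus $A$ is stable and $ADA\T\preceq\frac9{16}D$. By Proposition~\ref{prop:est}(iii), each of the $k$ nodes with first coordinate $1$ has $\tau_i(A)\ge7/16$. This gives the lower bound in \eqref{eq:grid}.

In Example~\ref{ex:sharp}, the matrix $\frac32UJU\T$ has exactly one singular value smaller than $3/2$, so $N(\frac34A)\le9/5$ by Proposition~\ref{prop:est}(ii). Moreover $A\T\ones=0$, which implies $\ones\T\W_{\K,T}\ones=|\K|$ and therefore $\Lambda(A,m)\le m/n$.

Finally, consider the path, with weights $a_1,\dots,a_{n-1}$ and $L=\lfloor\log_2n\rfloor$. The matrix $X=\W(A,I)$ is diagonal, with $X_{11}=1$ and $X_{j+1,j+1}=1+a_j^2X_{jj}$. Its first $L+1$ diagonal entries are at most $4/3$, so $N(gA)\ge N(A)\ge\frac34(L+1)$. The Gramian $\W_n(gA,P_{\{1\}})$ is also diagonal, with entries $\prod_{i<j}(ga_i)^2$. For $g\in[1/2,1]$ the smallest of them is $(g/2)^{2L}\ge n^{-4}$.

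\end{document}
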